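\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\routine}[2]{\par\medskip\noindent\textbf{Algorithm} \textsc{#1}\,(#2)\nopagebreak}

\title{Computing Projective Implicit Representations\\ from Gradewise Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A poset tower is a commutative diagram of simplicial complexes and simplicial
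maps over a finite poset. Suppose it is described by $n$ simplex generators and
edge events on a Hasse diagram of size $t$. Dey and Russold showed how to compute
minimal presentations of its chain modules, the next terms of their projective
resolutions, and, in $O(n^2t)$ time, a projective implicit representation (PiRep)
of its homology. We give a short proof of all four parts of their theorem. At each
grade, the relations among the simplex generators have an explicit basis, and the
relations among relations are generated by the changes of basis along the edges of
the Hasse diagram. Using the explicit bases as they are, we obtain a PiRep by closed
formulas in $O(nt)$ time, which is optimal in the worst case. Reusing as many basis
vectors as possible from lower grades, we obtain minimal presentations, also in
$O(nt)$ time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Persistent homology follows the homology of a space through a family of
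maps~\cite{ELZ}. When the family is indexed by a finite poset $P$ and consists of
simplicial maps, it is called a \emph{poset tower} $K$~\cite{DR}. Algorithms that
compute a presentation of the homology module $H_\ell(K)$, such as
\cite{BD,DV,LW}, work with graded matrices. They expect two composable morphisms of
projective modules whose homology is $H_\ell(K)$, that is, a \emph{projective
implicit representation} (PiRep). The simplicial boundary maps do not qualify in
general, because simplices can merge or collapse, and then the chain modules
$C_\ell(K)$ need not be projective.

\medskip\noindent
\textbf{From multi-filtrations to poset towers.}
Chach\'olski, Scolamiero, and Vaccarino~\cite{CSV} constructed such a
representation for multi-filtrations, where $P$ is a grid and all maps are
injective. For bifiltrations, Bauer, Dey, Kerber, Russold, and S\"ols~\cite{BDKRS}
resolve the entire chain complex. Luo, Morozov, and Scoccola~\cite{LMS} allow any
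poset and compute minimal presentations of $H_0$ of a filtered graph.

The general case is due to Dey and Russold~\cite{DR}, whose proof is the only one
we know. Their main theorem has four parts: a minimal presentation of $C_\ell(K)$
in $O(nt\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function; a
second term of a resolution, of worst-case optimal size, in $O(n^2t)$ time; a
minimal second term in $O(n^\omega t^{\omega+1})$ time; and a PiRep in $O(n^2t)$
time. They prove exactness and minimality by following generators along paths of
$P$ and by rerouting cycles of a relation graph through the spanning forests of
lower grades. The PiRep also requires a lift of the boundary map to the relations
and a chain homotopy. These are obtained from the comparison theorem for
resolutions and computed with a solver for linear systems on trees.

\medskip\noindent
\textbf{Contributions.}
We prove the whole theorem (Theorem~\ref{thm:main}) from two observations about the
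module $N$ of all relations among the simplex generators.
\begin{enumerate}
\item \emph{Each space $N(x)$ has a basis in which coordinates can be read off.}
Choose one generator to represent each simplex of $K(x)$, and equate every other
generator with its representative, or with zero if it has collapsed
(Lemma~\ref{lem:star}).
\item \emph{Bases of the spaces $N(x)$ already give a presentation of $N$.} It is
enough to express, for each Hasse edge $y\prec x$, the basis at $y$ in the basis at
$x$. This remains true when different grades share basis vectors
(Lemma~\ref{lem:change}).
\end{enumerate}
The first observation describes $N(x)$ without reference to how the generators
arrived at $x$. It replaces the arguments along paths and the linear solver
\cite[Sections 5.1 and 5.4, Appendix C]{DR}. The second replaces the analysis of
cycles in \cite[Section 5.3]{DR}. Minimality of the presentation amounts to
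extending a basis of a subspace, and the PiRep is verified by the isomorphism
theorem, without homotopies. The simplification also improves two bounds. Minimal
presentations take $O(nt)$ time. A PiRep takes $O(nt)$ time as well, and this
construction needs no relation graph at all.

Several ingredients are not new. The block shape of the PiRep, the use of spanning
forests and of one extra vertex for minimal presentations, the final column
reduction, and the use of a three-layer poset for the lower bound all come
from~\cite{DR}. Lifting maps by choosing representatives appears in~\cite{CSV}. When
no basis vectors are shared, Lemma~\ref{lem:change} is the classical standard
presentation of a quiver representation~\cite[\S1]{CB}. The idea of accepting
redundant relations to get short paths, and hence sparse matrices, is used for
bifiltrations in~\cite{BDKRS}. Our proofs use no result of these works. They rely on
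textbook algebra and algorithms and, for the minimal second term only, on fast
Gaussian elimination~\cite{JPS}.

\medskip\noindent
\textbf{Outline.}
Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:theory} builds
resolutions and PiReps from gradewise bases. Section~\ref{sec:algorithm} gives the
algorithm, its running time, and the main theorem, whose proof is completed in
Section~\ref{sec:correctness}.

\section{Poset towers and algebraic background}\label{sec:background}

\textbf{Notation.}
The elements of the finite poset $P$ are called \emph{grades}, and $y\prec x$ means
that $y<x$ is an edge of its Hasse diagram. As in~\cite{DR}, coefficients are in
$\FF$. A \emph{module} is a functor from $P$ to finite-dimensional vector spaces.
Kernels, images, and quotients are formed grade by grade.

\subsection{Poset towers}

A \emph{poset tower} is a functor $K$ from $P$ to finite simplicial complexes and
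simplicial maps. It is encoded by two lists~\cite{DR}. The list $\Scal$ of
\emph{simplex generators} contains a symbol $g^x_\sigma$ of grade $x$ for each
simplex $\sigma\in K(x)$ that lies in the image of no map $K(y\prec x)$. We write
$\Scal_\ell$ for the generators with $\dim\sigma=\ell$. The list $\Ccal$ of
\emph{edge events} contains the tuple $(y,x,v,w)$ whenever $K(y\prec x)$ sends the
vertex labeled $v$ to a vertex with a different label $w$.

The chain module $C_\ell=C_\ell(K)$ has the $\ell$-simplices of $K(x)$ as its basis
at $x$. Its structure maps send a simplex to its image if the dimension is
preserved, and to zero otherwise. With the boundary maps
$\partial_\ell\colon C_\ell\to C_{\ell-1}$, we have
$H_\ell(K)=\ker\partial_\ell/\im\partial_{\ell+1}$. All modules of degree $-1$ are
zero.

\subsection{Projective modules, resolutions, and PiReps}

Let $A$ be a finite set whose elements carry grades. We write $A^x$ and $A^{\le x}$
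for the elements of grade $x$ and of grade at most $x$. The module
$\langle A\rangle$ has the basis $A^{\le x}$ at $x$, and its structure maps are
inclusions, which we omit from the notation. Up to isomorphism, these are exactly
the projective modules~\cite[Section III.2]{ASS}. A morphism
$\langle A\rangle\to M$ is an arbitrary choice of a vector in $M(x)$ for each $x$
and each $a\in A^x$. We call these vectors its \emph{columns of grade $x$}. If $M$ is
projective, they are the columns of a $P$-graded matrix.

\begin{definition}[Resolution and PiRep]
A \emph{projective resolution of $M$ up to the $k$-th term} is an exact sequence
$0\leftarrow M\leftarrow Q_0\leftarrow\dots\leftarrow Q_k$ with all $Q_i$
projective. For $k=1$ it is a \emph{presentation}. It is \emph{minimal} if each
$Q_i$ has the least possible number of generators. A \emph{PiRep} of $M$ is a pair
of morphisms $D\xleftarrow{d}D'\xleftarrow{d'}D''$ of projective modules with
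$dd'=0$ and $\ker d/\im d'\cong M$.
\end{definition}

The \emph{radical} of $M$ is given by $\Rad M(x)=\sum_{y\prec x}\im M(y\prec x)$. A
morphism $\langle A\rangle\to M$ is a \emph{cover} if, for every $x$, its columns of
grade $x$ form a basis of $M(x)/\Rad M(x)$. Covers clearly exist. A cover is onto,
by induction over $P$. Its kernel lies in $\Rad\langle A\rangle$, because a linear
dependence at $x$ cannot involve a column of grade $x$. We recall the standard test
for minimality.

\begin{proposition}\label{prop:minimal}
A resolution in which every morphism is a cover of its image is minimal.
\end{proposition}

\begin{proof}
Continue it by covers to a full resolution $Q_\bullet$. Let $I_x$ be the module that
is $\FF$ at $x$ and zero elsewhere. Since $\dim\Hom(\langle A\rangle,I_x)=|A^x|$,
the $i$-th term of any resolution of $M$ has at least $\dim\Ext^i(M,I_x)$ generators
of grade $x$. Morphisms to $I_x$ vanish on radicals, so $\Hom(Q_\bullet,I_x)$ has
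zero differential and $Q_\bullet$ attains this bound.
\end{proof}

\section{Constructing PiReps from gradewise bases}\label{sec:theory}

This section is purely algebraic. Its input is a basis at every grade, where a basis
vector is either new or inherited from a lower grade.

\begin{definition}[Basis system]\label{def:system}
Let $N$ be a submodule of a projective module $G$. A \emph{basis system} for $N$
consists of a finite graded set $\Rcal$ of \emph{relations}, a morphism
$p^1\colon R=\langle\Rcal\rangle\to G$, and sets
\[
\Rcal^x\subseteq F_x\subseteq\Rcal^{\le x}\qquad(x\in P)
\]
such that $p^1$ maps $F_x$ bijectively onto a basis of $N(x)$. For $v\in N(x)$, let
$s_x(v)\in R(x)$ be the unique linear combination of $F_x$ with $p^1s_x(v)=v$.
\end{definition}

Every relation lies in some $F_x$, so $\im p^1=N$. Let $RR$ be the projective module
with one generator $(y,x,r)$ of grade $x$ for each $y\prec x$ and each $r\in F_y$.
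Define $p^2\colon RR\to R$ by
\begin{equation}\label{eq:p2}
p^2(y,x,r)=r+s_x(p^1r).
\end{equation}

\begin{lemma}[Change of basis]\label{lem:change}
For every basis system, $\im p^2=\ker p^1$.
\end{lemma}

\begin{proof}
Since $p^1s_x=\mathrm{id}$, we have $p^1p^2=0$. So $p^1$ induces a morphism
$\bar p\colon\bar R\to N$, where $\bar R=R/\im p^2$. We show that $\bar p$ has a
left inverse.

Let $y\prec x$ and $r\in F_y$. By \eqref{eq:p2}, the vectors $s_y(p^1r)=r$ and
$s_x(p^1r)$ are equal in $\bar R(x)$. These vectors $p^1r$ span $N(y)$. Hence the
maps $N(x)\to\bar R(x)$ induced by the $s_x$ commute with the structure maps along
all Hasse edges, and they form a morphism $\bar s\colon N\to\bar R$. A relation $r$
of grade $x$ lies in $F_x$, so $s_x(p^1r)=r$. Thus $\bar s\bar p$ fixes a generating
set of $\bar R$ and is the identity.
\end{proof}

Now suppose that, for every $i$, we are given an epimorphism
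$\varepsilon_i\colon G_i\to C_i$ from a projective module, a morphism
$f_i\colon G_i\to G_{i-1}$ with $\varepsilon_{i-1}f_i=\partial_i\varepsilon_i$, and
a basis system for $N_i=\ker\varepsilon_i$. By Lemma~\ref{lem:change},
\begin{equation}\label{eq:resolution}
0\longleftarrow C_i\xleftarrow{\ \varepsilon_i\ }G_i\xleftarrow{\ p^1_i\ }R_i
\xleftarrow{\ p^2_i\ }RR_i
\end{equation}
is a projective resolution up to the second term. To describe the homology, we pull
the cycles and the boundaries back to $G_\ell$:
\[
Z=\varepsilon_\ell^{-1}(\ker\partial_\ell)=f_\ell^{-1}(N_{\ell-1}),\qquad
B=\varepsilon_\ell^{-1}(\im\partial_{\ell+1})=\im f_{\ell+1}+\im p^1_\ell .
\]
Then $B\subseteq Z$ and $Z/B\cong H_\ell(K)$. Define
\begin{equation}\label{eq:pirep}
G_{\ell-1}\xleftarrow{\ d\ }G_\ell\oplus R_{\ell-1}
\xleftarrow{\ d'\ }G_{\ell+1}\oplus R_\ell\oplus RR_{\ell-1}
\end{equation}
by $d(u,r)=f_\ell u+p^1_{\ell-1}r$ and by giving $d'$ the following columns of
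grade $x$:
\begin{equation}\label{eq:columns}
\begin{aligned}
&\big(b,\ s_x(f_\ell b)\big)&&\text{for each column $b$ of grade $x$ of $f_{\ell+1}$ or of $p^1_\ell$},\\
&(0,\ c)&&\text{for each column $c$ of grade $x$ of $p^2_{\ell-1}$}.
\end{aligned}
\end{equation}
Here $s_x$ belongs to the basis system of $N_{\ell-1}$. It can be applied to
$f_\ell b$ because $b\in B(x)\subseteq Z(x)$.

\begin{proposition}\label{prop:pirep}
The sequence \eqref{eq:pirep} is a PiRep of $H_\ell(K)$.
\end{proposition}

\begin{proof}
Since $\im p^1_{\ell-1}=N_{\ell-1}$, the projection $\pi(u,r)=u$ maps $\ker d$ onto
$Z$. Its kernel on $\ker d$ is $0\oplus\ker p^1_{\ell-1}=0\oplus\im p^2_{\ell-1}$.
All columns in \eqref{eq:columns} lie in $\ker d$. Those of the second kind generate
this kernel, and the projections of those of the first kind generate $B$. So
$\im d'$ is the full preimage of $B$ in $\ker d$, and $\ker d/\im d'\cong Z/B$.
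\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Input, output, and representatives}

\textbf{Input:} The Hasse diagram of $P$, with $t_0$ nodes and $t_1$ edges, and the
lists $\Scal$ and $\Ccal$. We put $t=t_0+t_1$ and $n=|\Scal|+|\Ccal|\ge1$. As
in~\cite{DR}, the dimension of the simplices is bounded by a constant, and vertex
labels are used as array indices. Every label occurs in $\Scal$ or $\Ccal$, so we
take the labels to be integers of size $O(n)$.

\smallskip\noindent
\textbf{Output:} The $P$-graded matrices $p^1_\ell$, $p^2_\ell$, $d$, and $d'$, with
each column stored as the list of its non-zero entries.

\medskip\noindent
\textbf{Representatives.}
Let $G_\ell=\langle\Scal_\ell\rangle$, let $\varepsilon_\ell\colon G_\ell\to C_\ell$
have the columns $\varepsilon_\ell(g^x_\sigma)=\sigma$, and let
$N_\ell=\ker\varepsilon_\ell$. For $g=g^z_\sigma$ and $x\ge z$, put
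$g(x)=K(z\le x)(\sigma)$. We call $g$ \emph{alive} at $x$ if
$\dim g(x)=\dim\sigma$. At the grade $x$, the map $\varepsilon_\ell$ sends $g$ to
$g(x)$ if $g$ is alive, and to $0$ otherwise.

The \emph{representative} of a simplex $\tau\in K(x)$ is the first generator $g$ in
the list $\Scal^{\le x}$ that is alive at $x$ and has $g(x)=\tau$. It exists by
Lemma~\ref{lem:generators} below. For $g\in\Scal^{\le x}$, set
\[
\rho_x(g)=\begin{cases}
\text{the representative of }g(x)&\text{if $g$ is alive at $x$},\\
0&\text{otherwise}.
\end{cases}
\]
If $\rho_x(g)\ne g$, we call $g$ \emph{redundant} at $x$, and we call the vector
$g+\rho_x(g)$ a \emph{star edge} at $x$. The name comes from viewing a vector $g+h$,
for distinct $g,h\in\Scal_\ell\cup\{0\}$, as an edge between $g$ and $h$. The star
edges at $x$ form disjoint stars, centered at representatives and at $0$. The column
of every relation created below is such an edge, so sets of relations can be viewed
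as multigraphs on $\Scal_\ell\cup\{0\}$.

\subsection{Algorithm}

The algorithm has two variants. One calls \textsc{Star} at every grade, and the
other calls \textsc{Forest} at every grade. Steps 2--4 are carried out in each
degree $\ell$.

\routine{Bases}{$P,\Scal,\Ccal$}

\noindent For each $x$, in the order of a linear extension of $P$:
\begin{enumerate}
\item Call \textsc{Table}$(x)$.
\item Call \textsc{Star}$(x)$ or \textsc{Forest}$(x)$.
\item Write down the columns of grade $x$ in \eqref{eq:p2} and \eqref{eq:columns},
evaluating $s_x$ by \textsc{Expand}.
\item (Optional) Call \textsc{Reduce}$(x)$.
\end{enumerate}

\routine{Table}{$x$}
\begin{enumerate}
\item Set $g(x)=\sigma$ for each $g=g^x_\sigma$. Set $g(x)=K(y\prec x)(g(y))$ for
each $y\prec x$ and $g\in\Scal^{\le y}$.
\item Sort the generators alive at $x$ by $g(x)$ and read off $\rho_x$.
\item For each $g^x_\sigma\in\Scal_\ell$, let $f_\ell(g^x_\sigma)$ be the sum of the
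representatives at $x$ of the $(\ell-1)$-faces of $\sigma$, with $f_0=0$.
\end{enumerate}

\routine{Star}{$x$}
\begin{enumerate}
\item For each star edge at $x$, create a relation of grade $x$ with this edge as
its column in $p^1$. Let $F_x$ be the set of these relations.
\end{enumerate}

\routine{Forest}{$x$}
\begin{enumerate}
\item Compute a spanning forest $F'_x$ of $\bigcup_{y\prec x}F_y$.
\item Extend $F'_x$ to a spanning forest $F_x$ of the union of $F'_x$ and the star
edges at $x$. Each star edge added in this step becomes a new relation of grade $x$.
\end{enumerate}

\routine{Expand}{$x,v$}
\begin{enumerate}
\item For each generator $g$ that occurs in $v$ and is redundant at $x$, find the
path from $g$ to $\rho_x(g)$ in $F_x$. Return the sum of these paths, as an element
of $R(x)$.
\end{enumerate}

\routine{Reduce}{$x$}
\begin{enumerate}
\item List the columns of $p^2$ of grade less than $x$, followed by those of grade
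$x$. Delete each column of grade $x$ that is a linear combination of earlier columns
in this list.
\end{enumerate}

With \textsc{Star}, every path in \textsc{Expand} is a single edge, and we get closed
formulas. Write $[g]_x$ for the relation created for $g$ at $x$, put $[g]_x=0$ if
$g$ is not redundant at $x$, and extend linearly. Then $s_x(v)=[v]_x$, and the
columns of $d'$ are
\[
\big(b,\ [f_\ell b]_x\big)\qquad\text{and}\qquad
\big(0,\ [g]_y+[g]_x+[\rho_y(g)]_x\big),
\]
where $b$ is as in \eqref{eq:columns}, $y\prec x$, and $g\in\Scal_{\ell-1}$ is
redundant at $y$.

\begin{example}
Let $P$ be given by $a_i\prec b_j\prec c$ for $i,j\in\{1,2\}$. Let $K(a_1)$ be the
edge $uv$, let $K(a_2)$ be the path with edges $uw$ and $wv$, and let the other three
complexes be their union. The vertices $u$ and $v$ have generators $u_i$ and $v_i$ of
grade $a_i$. The sum $z$ of the three edge generators satisfies
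$f_1z=u_1+u_2+v_1+v_2\neq0$. If $u_1$ and $v_1$ are listed first, then at each
$x\in\{b_1,b_2,c\}$ the loop is represented by $z+[u_2]_x+[v_2]_x\in\ker d$. The four
columns $[u_2]_{b_j}+[u_2]_c$ and $[v_2]_{b_j}+[v_2]_c$ of $d'$ identify these three
vectors at $c$. There $\ker d$ has dimension $5$ and $\im d'$ has dimension $4$.
\end{example}

\subsection{Time complexity analysis}\label{sec:time}

Sorting $P$ topologically and distributing $\Scal$ and $\Ccal$ to their grades and
Hasse edges takes $O(n+t)$ time. Let $w_x$ be one plus the number of $y\prec x$, so
that $\sum_xw_x=t$. Each $F_x$ is a forest on at most $n+1$ vertices, so
$|F_x|\le n$. Hence $p^1_\ell$ has at most $nt_0$ columns, $p^2_\ell$ has at most
$nt_1$ columns, and $d$ and $d'$ have $O(nt)$ rows and columns.

\smallskip\noindent
\textbf{Analysis of} \textsc{Table}.
The values $g(x)$ and $\rho_x(g)$ are kept in arrays indexed by $\Scal$. For each
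$y\prec x$, we write the vertex map into an array in $O(n)$ time, and then map each
$g(y)$ in constant time. Steps 2 and 3 need one stable radix sort of $O(n)$ sorted
vertex tuples, namely the simplices $g(x)$ followed by the faces to be looked up.
The total is $O(w_xn)$ at $x$ and $O(nt)$ overall.

\smallskip\noindent
\textbf{Analysis of} \textsc{Star} \textbf{and} \textsc{Forest}.
\textsc{Star} takes $O(n)$ time per grade. Step 1 of \textsc{Forest} is a search in a
multigraph of size $O(w_xn)$. Step 2 is a search in the multigraph of star edges
after contracting each component of $F'_x$. Either routine takes $O(nt)$ time
overall.

\smallskip\noindent
\textbf{Analysis of} \textsc{Expand}.
There are $O(nt)$ calls. Each argument is a column of $p^1_\ell$, $f_\ell p^1_\ell$,
or $f_\ell f_{\ell+1}$, so it has $O(1)$ entries and is formed in constant time. With
\textsc{Star}, a call takes constant time and returns $O(1)$ entries. With
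\textsc{Forest}, it takes $O(1)$ searches in $F_x$, and so $O(n)$ time. Step 3 of
\textsc{Bases} therefore takes $O(nt)$ or $O(n^2t)$ time overall, respectively.

\smallskip\noindent
\textbf{Analysis of} \textsc{Reduce}.
Let $\omega>2$ be such that $q\times q$ matrices can be multiplied in $O(q^\omega)$
time. The column rank profile of a $q\times q$ matrix, that is, the set of columns
that are not linear combinations of earlier ones, can then be computed in
$O(q^\omega)$ time~\cite{JPS}. We find the grades below $x$ by a search in $O(t)$
time, and pad the listed columns with zeros to a square matrix of size $q=O(nt)$.
The total is $O(n^\omega t^{\omega+1})$.

\medskip
These bounds and the results of Section~\ref{sec:correctness} give the main theorem.
It contains the theorem of Dey and Russold \cite[Section 4.3]{DR}, whose running
times are $O(nt\alpha(n))$ in part~1 and $O(n^2t)$ in part~4.

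\begin{theorem}\label{thm:main}
Let $K$ be a poset tower given as above. The following can be computed for all
$\ell$.
\begin{enumerate}
\item A minimal presentation matrix $p^1_\ell$ of $C_\ell(K)$, with at most $nt_0$
columns, in $O(nt)$ time.
\item A matrix $p^2_\ell$ with at most $nt_1$ columns that extends this $p^1_\ell$ to
a projective resolution up to the second term, in $O(n^2t)$ time. The number of
columns is asymptotically optimal: a minimal $p^2_\ell$ can have $\Theta(nt_1)$
columns.
\item A minimal such $p^2_\ell$, in $O(n^\omega t^{\omega+1})$ time.
\item A PiRep of $H_\ell(K)$ with $O(nt)$ rows and columns. The \textsc{Forest}
variant builds it on the matrices of parts 1 and 2 in $O(n^2t)$ time. The
\textsc{Star} variant builds one with $O(1)$ non-zero entries per column in $O(nt)$
time.
\end{enumerate}
\end{theorem}

\section{Correctness of the algorithm}\label{sec:correctness}

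We check that the algorithm supplies the data required in Section~\ref{sec:theory}.
Note first that \textsc{Table} computes all the simplices $g(x)$ correctly, because
$\Scal^{\le x}=\Scal^x\cup\bigcup_{y\prec x}\Scal^{\le y}$ and $K$ is a functor.

\subsection{Correctness of the generators and relations}

\begin{lemma}\label{lem:generators}
The morphism $\varepsilon_\ell$ is a cover of $C_\ell$, every simplex has a
representative, and $\varepsilon_{\ell-1}f_\ell=\partial_\ell\varepsilon_\ell$.
\end{lemma}

\begin{proof}
An $\ell$-simplex $\tau$ in the image of a simplicial map is the image of an
$\ell$-simplex: in a simplex that maps onto $\tau$, keep one vertex over each vertex
of $\tau$. So $\Rad C_\ell(x)$ is spanned by the $\ell$-simplices that lie in the
image of some $K(y\prec x)$. The remaining $\ell$-simplices are exactly the columns
of grade $x$ of $\varepsilon_\ell$, which is therefore a cover. At each grade it is
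onto and sends generators to simplices or to zero, so representatives exist. The
last identity holds column by column, by the definition of $f_\ell$.
\end{proof}

\begin{lemma}\label{lem:star}
The star edges of degree $\ell$ at $x$ form a basis of $N_\ell(x)$. Every
$v=\sum_gv_g\,g\in N_\ell(x)$ satisfies
\begin{equation}\label{eq:expand}
v=\sum_{g\text{ redundant at }x}v_g\,\big(g+\rho_x(g)\big).
\end{equation}
\end{lemma}

\begin{proof}
The vectors $g$ and $\rho_x(g)$ have the same image in $C_\ell(x)$, so star edges lie
in $N_\ell(x)$. They are independent, because a redundant generator is not a
representative and hence occurs only in its own star edge. The linear extension of
$\rho_x$ is $\varepsilon_\ell$ followed by the linear map that sends each simplex to
its representative. It therefore vanishes on $N_\ell(x)$. So $v=v+\rho_x(v)$, which
is \eqref{eq:expand}.
\end{proof}

Lemma~\ref{lem:star} says that \textsc{Star} produces a basis system for $N_\ell$ and
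that $s_x(v)=[v]_x$. With Proposition~\ref{prop:pirep}, this already proves that a
PiRep can be computed in $O(nt)$ time. The rest of the section concerns minimality.

\subsection{Minimality of $p^1_\ell$ and $p^2_\ell$}

\begin{lemma}\label{lem:forest}
\textsc{Forest} produces a basis system for $N_\ell$ in which $p^1_\ell$ is a cover
of $N_\ell$, and \textsc{Expand} computes $s_x$.
\end{lemma}

\begin{proof}
The edges of a path add up to the sum of its two ends. The edges of a forest are
linearly independent, because every non-empty set of them has a leaf other than the
vertex $0$. So a spanning forest of a set of edges is a basis of their span.

Assume by induction that $F_y$ is a basis of $N_\ell(y)$ for all $y\prec x$. Then
$F'_x$ is a basis of $\sum_{y\prec x}N_\ell(y)=\Rad N_\ell(x)$, and $F_x$ is a basis
of $N_\ell(x)$ by Lemma~\ref{lem:star}. The relations in $F'_x$ have grade less than
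$x$, and $F_x\setminus F'_x=\Rcal^x$. Thus we have a basis system and a cover.
Finally, the ends of each star edge at $x$ are joined by a path in $F_x$, so
\textsc{Expand} is correct by \eqref{eq:expand}.
\end{proof}

\begin{lemma}\label{lem:reduce}
If \textsc{Reduce} is called at every grade, then $p^2_\ell$ is a cover of
$\ker p^1_\ell$.
\end{lemma}

\begin{proof}
The deletions do not change the image of $p^2_\ell$, which is $M=\ker p^1_\ell$ by
Lemma~\ref{lem:change}. So the columns of grade at most $x$ span $M(x)$, and those of
grade less than $x$ span $\Rad M(x)$. The surviving columns of grade $x$ are
independent modulo the latter.
\end{proof}

\subsection{Worst-case optimality}

One family of towers gives the lower bound in part 2 of Theorem~\ref{thm:main}. It
also shows that the time $O(nt)$ in part 4 cannot be improved in any positive degree.

\begin{proposition}\label{prop:lower}
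Fix $\ell\ge0$. For all $k\ge1$ and $m\ge2$, there is a poset tower with
$n=\Theta(k)$ and $t=\Theta(t_1)=\Theta(m^2)$ for which a minimal $p^2_\ell$ has
$\Theta(nt_1)$ columns and every PiRep of $H_{\ell+1}(K)$ has $\Omega(nt)$ non-zero
columns.
\end{proposition}

\begin{proof}
Let $P$ have the three layers $\{a_1,a_2\}$, $\{b_1,\dots,b_m\}$, and
$\{c_1,\dots,c_m\}$, with every element below all elements of the next layer. Let $L$
be the boundary of an $(\ell+2)$-simplex, and let $\sigma$ be one of its
$(\ell+1)$-simplices. Place $\sigma$ and its faces at $a_1$, place
$L\setminus\{\sigma\}$ at $a_2$, and place $L$ at all other grades, with inclusions
as maps. Let $K$ consist of $k$ disjoint copies of this tower. All generators have
grade $a_1$ or $a_2$, and there are no edge events, so $n=\Theta(k)$.

Let $U$ be the module that is zero on the bottom layer and is $\FF$, with identity
maps, on the other two. Its cover has one generator at each $b_j$. The kernel of
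this cover has dimension $m-1$ at each $c_i$ and is zero elsewhere. By
Proposition~\ref{prop:minimal}, a minimal presentation of a direct sum $U^e$ has
$em(m-1)$ relations. In each copy, the $\ell+2$ faces of $\sigma$ of dimension $\ell$
have two generators, and the other $\ell$-simplices have one. Hence
$N_\ell\cong U^{(\ell+2)k}$, and a minimal $p^2_\ell$ has
$(\ell+2)km(m-1)=\Theta(nt_1)$ columns.

For the second claim, $L$ is a sphere and its two pieces are contractible, so
$H_{\ell+1}(K)\cong U^k$. The kernel of a cover lies in the radical. So in a
resolution of any module by covers, the $i$-th term vanishes on the lowest $i$
layers, and every module has projective dimension at most two. Applied to the
cokernel of a morphism $d$ of projective modules, this shows that $\ker d$ is
projective~\cite[Lemma 4.1.6]{Weibel}. In any PiRep $(d,d')$ of $U^k$, the non-zero
columns of $d'$ therefore form a presentation of $U^k$ with zeroth term $\ker d$.
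There are at least $km(m-1)=\Omega(nt)$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds on sizes and running times were shown in Section~\ref{sec:time};
part 1 needs only \textsc{Table} and \textsc{Forest}. By
Lemmas~\ref{lem:generators}--\ref{lem:forest}, both variants satisfy the hypotheses
of Section~\ref{sec:theory}. So \eqref{eq:resolution} is exact and \eqref{eq:pirep}
is a PiRep. Together with Proposition~\ref{prop:lower}, this proves parts 2 and 4. In
the \textsc{Forest} variant, $\varepsilon_\ell$ and $p^1_\ell$ are covers of their
images by Lemmas~\ref{lem:generators} and~\ref{lem:forest}. After \textsc{Reduce}, so
is $p^2_\ell$, by Lemma~\ref{lem:reduce}. Parts 1 and 3 now follow from
Proposition~\ref{prop:minimal}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A basis of the relations at each grade determines both the second term of a
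resolution of a chain module and the correction terms of a PiRep. For poset towers,
such a basis is found by sorting. Taking a new basis at every grade gives a sparse
PiRep in worst-case optimal time, and inheriting basis vectors gives minimal
presentations.

Two questions are left open. The extra factor $n$ in part 2 of
Theorem~\ref{thm:main} comes from the paths in the forests $F_x$, and we do not know
whether it can be avoided while $p^1_\ell$ stays minimal. Also, the algorithm spends
$\Theta(n)$ time at every grade, even where nothing changes. On structured posets,
one may hope to skip such grades, as is possible for bifiltrations~\cite{BDKRS}.

\end{document}
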